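\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{paragr}[subsubsection]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\underline{\Z}}
\newcommand{\oo}{\ensuremath{\omega}}
\newcommand{\ook}[1]{\ensuremath{(\omega,#1)}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\oCat}{\Cat_{\omega}}
\newcommand{\opCat}[1]{\Cat_{\omega,#1}}
\newcommand{\Act}{\mathbf{Act}}
\newcommand{\Term}{\mathbf{1}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\Hop}[1]{\Ho^{#1,\mathrm{pol}}}
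\newcommand{\Hopol}{\Ho^{\mathrm{pol}}}
\newcommand{\sce}{\mathsf{s}}
\newcommand{\tge}{\mathsf{t}}
\newcommand{\trk}[1]{\mathsf{tr}_{#1}}
\newcommand{\El}{\mathsf{E}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\ilim}{\varinjlim}

\title[Polygraphic homology via Grothendieck constructions]
{Groupoidal polygraphic homology\\ via Grothendieck constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guetta and M\'etayer proved that the \ook k-polygraphic homology of a
small category is naturally isomorphic to the homology of its
classifying space for all $k\geq 1$, and for $k=0$ too in the case of a
groupoid. We give a short proof, uniform in $k$. Two Grothendieck
constructions show that the slices of a cofibrant resolution abelianize
to a projective resolution of the constant module $\Z$. The theorem,
naturality included, then follows from the uniqueness of projective
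resolutions. The argument uses neither discrete Conduch\'e fibrations,
nor the Gray tensor product, nor homotopy Kan extensions.
\end{abstract}

\maketitle

\section{Introduction}

In the folk model structure on the category $\oCat$ of strict
\oo-categories~\cite{LMW}, every object $C$ receives a trivial fibration
$X\to C$ from an \oo-category freely generated by a polygraph.
Abelianizing $X$ gives a chain complex $\lambda(X)$ which, as an object
of the derived category, is the \emph{polygraphic homology} $\Hopol(C)$
of~\cite{Met}. Suppose that $C$ is an \ook k-category, meaning that its
cells of dimension $>k$ are invertible. One may then resolve $C$ inside
the category $\opCat k$ of such objects instead. This produces a second
invariant $\Hop k(C)$, together with a natural morphism
\begin{equation}\label{eq:theta}
  \theta_C\colon\Hopol(C)\to\Hop k(C).
\end{equation}
The two kinds of resolution are quite different. A non-trivial free
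group, for instance, is its own resolution as an \oo-groupoid, but not
as an \oo-category.

Guetta and M\'etayer~\cite[8.2.1 and 8.2.2]{GM} proved
that~\eqref{eq:theta} is invertible when
\begin{itemize}
\item $C$ is a small category and $1\leq k\leq\oo$, or
\item $C$ is a groupoid and $0\leq k\leq\oo$.
\end{itemize}
More precisely, both sides are then naturally isomorphic to the
classical homology $\Ho(C)$, and these isomorphisms form a commutative
triangle
\[
  \begin{tikzcd}[column sep=small]
    \Hopol(C)\ar[dr,"\cong"']\ar[rr,"\theta_C"]&&\Hop k(C)\ar[dl,"\cong"]\\
    &\Ho(C).&
  \end{tikzcd}
\]
Our purpose is to give a simpler proof of this whole statement
(Theorem~\ref{thm:comparison}).

Several cases were known before~\cite{GM}. For $k=\oo$, the comparison
with $\Ho(C)$ is due to Lafont and M\'etayer~\cite{LM} for monoids and to
Guetta~\cite{Gue21} for categories; Guetta and Maltsiniotis~\cite{GMa}
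extended it to local coefficients. For $k=1$, Guiraud and
Malbos~\cite{GuM} showed how to turn polygraphic resolutions into
resolutions by free modules.

Like~\cite{LM,Gue21,GM}, we study a resolution $X\to C$ through its
slices $X/c=X\times_C(C/c)$. Our aim, as in~\cite{LM} for monoids, is to
see that $c\mapsto\lambda(X/c)$ is a projective resolution of the
constant $C$-module $\cZ$. This takes two auxiliary results.

The first says that each $X/c$ is cofibrant and that the modules
$\lambda_n(X/-)$ are projective. The corresponding step of~\cite{GM}
rests on the lifting of bases along discrete Conduch\'e fibrations, which
is obtained by a syntactic analysis of free \ook k-categories. We observe
instead that $X\mapsto X/-$ is left adjoint to the Grothendieck
construction, and that the latter visibly preserves trivial fibrations.
For ordinary categories this adjunction is classical
(see~\cite[3.1]{Mal}). A related Quillen adjunction, with values in chain
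complexes, appears in~\cite{GMa}.

The second says that $\lambda(X/c)$ has the homology of a point.
In~\cite{GM} this is deduced from the compatibility of the Gray tensor
product with the folk model structure and with $\lambda$. We only need a
section of the projection from an \oo-category of cones. Up to
orientation, this \oo-category is an instance of Warren's Grothendieck
construction~\cite{War}, namely the lax slice (see~\cite{BG}). Its use
here is akin to that of cylinders in~\cite{Met,LM} and of normalisation
strategies in~\cite{GuM}. We build it from scratch by a recursion on
hom-categories, which reduces each property we need to a short induction.

\subsection*{Organization of the paper}
Section~\ref{sec:basics} fixes the definitions. The two auxiliary results
are proved in Sections~\ref{sec:slices} and~\ref{sec:cones}, and combined
in Section~\ref{sec:comparison}. Appendix~\ref{sec:basis}, on which
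nothing else depends, gives a direct proof of the basis lifting theorem
of~\cite{GM}. No result of~\cite{GM} is used.

\section{Basic notions}\label{sec:basics}

\subsection{Strict \texorpdfstring{\ook k}{(omega,k)}-categories}

\begin{paragr}
All \oo-categories and \oo-functors are strict. We write $X_n$ for the
set of $n$-cells of $X$, $\sce x$ and $\tge x$ for the source and target
of a cell, and $\sce_i x$ and $\tge_i x$ for its $i$-source and
$i$-target, with $\tge_0x=x$ if $x$ is an object. Compositions are in
\emph{diagrammatic order}: $x*_iy$ is defined when $\tge_ix=\sce_iy$, and
the composite of arrows $u\colon a\to b$ and $v\colon b\to c$ is $uv$. A
cell stands for its iterated units whenever dimensions require it.

We often regard $X$ as a category enriched in $(\oCat,\times)$. The
$n$-cells of the hom $X(a,b)$ are the $(n{+}1)$-cells of $X$ with
$0$-source $a$ and $0$-target $b$. For $0\leq k\leq\oo$, we call $X$ an
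\emph{\ook k-category} if every $n$-cell with $n>k$ has an inverse for
$*_{n-1}$. Small categories are viewed as \oo-categories with only units
above dimension~$1$. The two cases of the introduction thus merge into
one hypothesis: \emph{$C$ is a small category which is an
\ook k-category}.
\end{paragr}

\begin{paragr}
An \oo-functor $q\colon Z\to Z'$ is a \emph{trivial fibration} if it is
surjective on objects and if, for all parallel $n$-cells $x,y$ of $Z$,
each $(n{+}1)$-cell $qx\to qy$ is the image of a cell $x\to y$. (Any two
objects are parallel.) Equivalently, $q$ is surjective on objects and is
a trivial fibration on each hom. Composites, pullbacks, products and
coproducts of trivial fibrations are trivial fibrations. We call $Z$
\emph{contractible} if the map from $Z$ to the terminal \oo-category
$\Term$ is a trivial fibration.

An \ook k-category $X$ is \emph{cofibrant in $\opCat k$} if every map
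$X\to Z'$ lifts along every trivial fibration $Z\to Z'$ of
\ook k-categories. A \emph{resolution} of $C$ in $\opCat k$ is a trivial
fibration $X\to C$ with such an $X$. Polygraphic resolutions are examples.
\end{paragr}

\subsection{Polygraphic and classical homology}

\begin{paragr}
A map $\varphi$ from $X_n$ to an abelian group is \emph{additive} if
$\varphi(x*_iy)=\varphi(x)+\varphi(y)$ whenever $i<n$ and $x*_iy$ is
defined. For $n\geq1$ such a map vanishes on units, since these are
idempotent. Let $X_n\to\lambda_n(X)$, $x\mapsto[x]$, be the universal
additive map. With $\partial[x]=[\tge x]-[\sce x]$, the groups
$\lambda_n(X)$ form a chain complex $\lambda(X)$, the
\emph{abelianization} of $X$. Sending each object to $1$ defines a natural
augmentation $\lambda(X)\to\Z$.
\end{paragr}

\begin{paragr}\label{par:polhom}
The following published facts serve only to define the terms of the
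theorem. The category $\opCat k$ has a model structure whose fibrations
and weak equivalences are created by the inclusion into $\oCat$, and whose
trivial fibrations are those above~\cite{LMW,AL}. The functor $\lambda$ is
left Quillen from $\oCat$ to non-negatively graded chain complexes with
the projective model structure~\cite[Theorem~22.2.7]{Book}. Its right
adjoint takes values in \oo-groupoids, so its restriction to $\opCat k$ is
left Quillen too. The left derived functor of this restriction is
$\Hop k$, and $\Hopol=\Hop\oo$. Explicitly:
\begin{itemize}
\item $\Hop k(C)=\lambda(X)$ for any resolution $X\to C$ in $\opCat k$;
\item a morphism $F\colon C\to C'$ lifts to a morphism $G$ between
  resolutions, and $\Hop k(F)=\lambda(G)$;
\item for $k\leq k'$, the morphism
  $\theta^{k',k}_C\colon\Hop{k'}(C)\to\Hop k(C)$ is $\lambda(r)$, where
  $X$ is as above and $r\colon X'\to X$ is a resolution of $X$ in
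  $\opCat{k'}$.
\end{itemize}
The morphism~\eqref{eq:theta} is $\theta^{\oo,k}_C$.
\end{paragr}

\begin{paragr}\label{par:classical}
Let $C$ be a small category. A \emph{$C$-module} is a functor from $C$ to
abelian groups. The \emph{classical homology} of $C$ is the object
\[
  \Ho(C)=\cZ\otimes^{\mathbb L}_C\cZ=\ilim_C K
\]
of the derived category, where $K\to\cZ$ is any projective resolution of
the constant module. Given a functor $F\colon C\to C'$ and a projective
resolution $K'\to\cZ$ over $C'$, there is a chain map $K\to K'\circ F$
compatible with the augmentations. It is unique up to homotopy, and the map
it induces on colimits is $\Ho(F)$. Taking for $K(c)$ the chains on the
nerve of $C/c$ identifies $\Ho(C)$, naturally in $C$, with the chains on
the nerve of $C$, which compute the homology of the classifying
space~\cite[Appendix~II, 3.3]{GZ}.
\end{paragr}

\section{Slices of a cofibrant object}\label{sec:slices}

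In this section, $C$ is a small category which is an \ook k-category.

\subsection{The Grothendieck construction as a right adjoint}

\begin{paragr}
Let $p\colon X\to C$ be an \oo-functor. For an object $c$ of $C$, put
$X/c=X\times_C(C/c)$. An $n$-cell of $X/c$ is a pair $(x,u)$ with
$x\in X_n$ and $u\colon p(\tge_0x)\to c$. Sources, targets, units and
compositions are computed on the first component and leave $u$ unchanged,
with two exceptions:
\[
  \sce(x,u)=(\sce x,p(x)u)\quad\text{for }x\in X_1,
  \qquad (x,p(y)u)*_0(y,u)=(x*_0y,u).
\]
Here the image under $p$ of a cell of positive dimension is read as an
arrow of $C$. An arrow $v\colon c\to c'$ acts by $(x,u)\mapsto(x,uv)$,
whence a functor $X/-\colon C\to\oCat$. Since $C/c$ is an
\ook k-category, so is $X/c$ whenever $X$ is one.
\end{paragr}

\begin{paragr}\label{par:groth}
Let $Z\colon C\to\oCat$ be a functor, and write $u_*$ for $Z(u)$. The
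\emph{Grothendieck construction} $\Gr Z$ is the \oo-category over $C$ whose
objects are the pairs $(a,z)$ with $z\in Z(a)_0$, and whose homs and
$0$-composition are
\begin{gather*}
  (\Gr Z)\bigl((a,z),(b,z')\bigr)=\coprod_{u\colon a\to b}Z(b)(u_*z,z'),\\
  (u,\alpha)*_0(v,\beta)=(uv,\,(v_*\alpha)*_0\beta).
\end{gather*}
This composition is associative, with units $(1_a,1_z)$, by functoriality
of $Z$. Two properties can be read off from the formulas.
\begin{itemize}
\item[(a)] If each $Z(a)$ is an \ook k-category, so is $\Gr Z$. Indeed,
  cells of dimension $\geq2$ are inverted in the $Z(b)$. If $k=0$, then $C$
  is a groupoid and a $1$-cell $(u,\alpha)$ has inverse
  $(u^{-1},(u^{-1})_*\alpha^{-1})$.
\item[(b)] If $Z\to Z'$ is a pointwise trivial fibration, then
  $\Gr Z\to\Gr Z'$ is a trivial fibration. Indeed, it is surjective on
  objects, and on each hom it is a coproduct of trivial fibrations.
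\end{itemize}
\end{paragr}

\begin{lemma}\label{lem:adj}
Natural transformations $X/-\to Z$ correspond bijectively, and naturally
in $Z$, to \oo-functors $X\to\Gr Z$ over $C$.
\end{lemma}

\begin{proof}
The cell $(x,u)$ is the image of $(x,1)$ under the action of $u$. Hence the
natural families of maps of graded sets $X/c\to Z(c)$ are exactly those of
the form $(x,u)\mapsto u_*g(x)$, for a unique function $g$ sending each
$n$-cell $x$ of $X$ to an $n$-cell of $Z(p\tge_0x)$. These maps are
\oo-functors if and only if $g$ commutes with sources, targets, units and
compositions, except for the two twisted rules
\[
  \sce g(x)=p(x)_*g(\sce x)\quad\text{for }x\in X_1,
  \qquad g(x*_0y)=\bigl(p(y)_*g(x)\bigr)*_0g(y).
\]
By definition of $\Gr Z$, the same conditions say that
$x\mapsto(p(x),g(x))$ is an \oo-functor $X\to\Gr Z$.
\end{proof}

\subsection{Cofibrancy and projectivity}

\begin{proposition}\label{prop:slices}
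Let $X$ be cofibrant in $\opCat k$ and let $p\colon X\to C$ be an
\oo-functor. Then:
\begin{enumerate}
\item each $X/c$ is cofibrant in $\opCat k$;
\item each $\lambda_n(X/-)$ is a projective $C$-module;
\item the projections $X/c\to X$ induce an isomorphism
  $\ilim_C\lambda(X/-)\cong\lambda(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\to Z'$ be a pointwise trivial fibration between functors
$C\to\opCat k$. By~\ref{par:groth}, any map $X\to\Gr Z'$ over $C$ lifts to
$\Gr Z$, and the lift is again over $C$. By Lemma~\ref{lem:adj},
\begin{equation}\label{eq:lift}
  \text{every natural transformation $X/-\to Z'$ lifts to $Z$.}
\end{equation}

(1) Evaluation at $c$ has a right adjoint, which sends an
\ook k-category $T$ to the diagram of cartesian powers
$a\mapsto T^{C(a,c)}$. This right adjoint turns trivial fibrations into
pointwise trivial fibrations, so~\eqref{eq:lift} shows that $X/c$ is
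cofibrant.

(2) For an abelian group $A$, let $\Pa^nA$ be the following \oo-groupoid.
It has a single $i$-cell for each $i<n$; its $n$-cells are the elements of
$A$, composed by addition; and it has exactly one cell $x\to y$ for any
parallel cells $x,y$ of dimension $\geq n$. An \oo-functor $Y\to\Pa^nA$ is
the same as an additive map $Y_n\to A$, that is, a homomorphism
$\lambda_n(Y)\to A$. An epimorphism $N\to N'$ of $C$-modules induces a
pointwise trivial fibration $\Pa^nN\to\Pa^nN'$. By~\eqref{eq:lift}, every
morphism $\lambda_n(X/-)\to N'$ thus lifts to $N$.

(3) If $Z$ is constant with value $T$, then $\Gr Z=C\times T$, and
Lemma~\ref{lem:adj} says that each cocone $X/-\to T$ factors uniquely
through the projections to $X$. Apply this to $T=\Pa^nA$ for all $n$ and
$A$.
\end{proof}

\section{Cones}\label{sec:cones}

\subsection{The \texorpdfstring{\oo}{omega}-category of elements of an action}

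\begin{definition}
An \emph{action} $M=(Y,W)$ consists of an \oo-category $Y$, the
\emph{base}, of \oo-categories $W(a)$ for $a\in Y_0$, the \emph{fibres},
and of \oo-functors
\[
  Y(a,b)\times W(b)\to W(a),\qquad (x,w)\mapsto x\cdot w,
\]
such that $1_a\cdot w=w$ and $(x*_0y)\cdot w=x\cdot(y\cdot w)$. A morphism
$(Y,W)\to(Y',W')$ consists of \oo-functors $F\colon Y\to Y'$ and
$\Phi\colon W(a)\to W'(Fa)$ such that $\Phi(x\cdot w)=Fx\cdot\Phi w$. A
\emph{point} of $M$ is a pair $(a,w)$ with $a\in Y_0$ and $w\in W(a)_0$.
\end{definition}

The category $\Act$ of actions has finite products, computed on bases and
on fibres. Below, $xy$ denotes the $0$-composition of $Y$, and $*$ denotes
the $0$-composition of the \oo-categories $Y(a,b)$ and $W(a)$.

\begin{paragr}\label{par:hom}
Two points $\xi=(a,w)$ and $\eta=(b,v)$ of $M$ determine a new action
$M(\xi,\eta)$. Its base is $Y(a,b)$, and its fibre over $f\colon a\to b$ is
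$W(a)(f\cdot v,w)$. A cell $x$ of $Y(a,b)(f,f')$ acts on a cell $\alpha$ of
the fibre over $f'$ by
\[
  x\bullet\alpha=(x\cdot v)*\alpha.
\]
This is an action because $x\mapsto x\cdot v$ is an \oo-functor. Given a
third point $\zeta=(c,u)$, define a composition
\begin{equation}\label{eq:comp}
  M(\xi,\eta)\times M(\eta,\zeta)\to M(\xi,\zeta)
\end{equation}
by $(x,y)\mapsto xy$ on the bases and by
$(\alpha,\beta)\mapsto(f\cdot\beta)*\alpha$ on the fibre over $(f,g)$.
\end{paragr}

\begin{lemma}\label{lem:enriched}
The points of $M$, with the homs $M(\xi,\eta)$ and the
composition~\eqref{eq:comp}, form a category enriched in $(\Act,\times)$.
This construction is functorial in $M$ and preserves finite products.
\end{lemma}

\begin{proof}
We first check that~\eqref{eq:comp} is a morphism of actions. Take cells,
all of the same dimension, $x$ of $Y(a,b)(f,f')$, $y$ of $Y(b,c)(g,g')$, and
$\alpha$, $\beta$ of the fibres over $f'$, $g'$. In $Y(a,b)\times W(b)$ we
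have
\[
  (f,y\bullet\beta)*(x,v)=(x,y\bullet\beta)=(x,y\cdot u)*(f',\beta).
\]
Apply the \oo-functor $Y(a,b)\times W(b)\to W(a)$ to both ends, and compose
on the right with $\alpha$. The result is the required identity
\[
  \bigl(f\cdot(y\bullet\beta)\bigr)*(x\bullet\alpha)
  =(xy)\bullet\bigl((f'\cdot\beta)*\alpha\bigr).
\]
Associativity holds on the bases, and both bracketings send a triple
$(\alpha,\beta,\gamma)$ over $(f,g,h)$ to
$(fg\cdot\gamma)*(f\cdot\beta)*\alpha$. The unit of $\xi$ is the point
$(1_a,1_w)$ of $M(\xi,\xi)$. Finally, all these formulas are preserved by
morphisms of actions, and are computed componentwise in a product.
\end{proof}

\begin{paragr}\label{par:elements}
Define functors $\El_n$ from $\Act$ to $n$-categories, preserving finite
products, by induction on $n$. Let $\El_0(M)$ be the set of points of $M$,
and obtain $\El_{n+1}(M)$ by applying $\El_n$ to the homs of the enriched
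category of Lemma~\ref{lem:enriched}. By induction, discarding the
$(n{+}1)$-cells of $\El_{n+1}$ gives back $\El_n$. These functors therefore
assemble into a functor $\El\colon\Act\to\oCat$ preserving finite products.
The objects of $\El(M)$ are the points of $M$, its homs are
\[
  \El(M)(\xi,\eta)=\El\bigl(M(\xi,\eta)\bigr),
\]
and its $0$-composition is the image of~\eqref{eq:comp} under $\El$. For
example, a $1$-cell $(a,w)\to(b,v)$ is a pair $(f,\alpha)$ of $1$-cells
$f\colon a\to b$ and $\alpha\colon f\cdot v\to w$.

When all fibres are terminal, the same induction gives $\El(Y,\Term)=Y$.
The morphism $M\to(Y,\Term)$ thus induces a \emph{projection}
$\pi\colon\El(M)\to Y$. It sends $(a,w)$ to $a$, and is given on homs by
the projections of the actions $M(\xi,\eta)$.
\end{paragr}

\begin{lemma}\label{lem:proj}
Let $M=(Y,W)$ be an action.
\begin{enumerate}
\item If the fibres are contractible, then $\pi$ is a trivial fibration.
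\item Let $n\geq1$. If all $n$-cells of the base and of the fibres are
  invertible, then so are all $n$-cells of $\El(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we argue by induction on the dimension, for all actions at
once.

(1) Objects lift because the fibres are non-empty. For $n\geq1$, a lifting
problem for an $n$-cell is a lifting problem for an $(n{-}1)$-cell along the
projection of some $M(\xi,\eta)$. The fibres of this action are homs of
contractible \oo-categories, hence are contractible.

(2) A $1$-cell $(f,\alpha)$ has inverse $(f^{-1},f^{-1}\cdot\alpha^{-1})$.
For $n\geq2$, an $n$-cell of $\El(M)$ is an $(n{-}1)$-cell of some
$\El(M(\xi,\eta))$, and $M(\xi,\eta)$ satisfies the hypothesis for $n-1$.
\end{proof}

\subsection{Acyclicity}

\begin{paragr}
Each $n$-cell $z$ of $\El(M)$ has a \emph{top cell} $\tau z$, which is an
$n$-cell of one of the fibres. For $n=0$, put $\tau(a,w)=w$. For $n\geq1$,
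view $z$ as an $(n{-}1)$-cell of $\El(M(\xi,\eta))$. By induction it has a
top cell, which is an $(n{-}1)$-cell of $W(a)(f\cdot v,w)$ for some $1$-cell
$f$, and hence an $n$-cell of $W(a)$; this is $\tau z$. By induction again,
$\tau$ commutes with morphisms of actions. Applying this
to~\eqref{eq:comp} and to the two projections of its domain gives, with the
same $f$,
\begin{equation}\label{eq:top}
  \tau(z*_0z')=(f\cdot\tau z')*\tau z.
\end{equation}
\end{paragr}

\begin{lemma}\label{lem:cobound}
Let $M=(Y,W)$ be an action, $A$ an abelian group and $n\geq0$. Let
$\varphi\colon Y_{n+1}\to A$ and $\psi\colon W(a)_n\to A$, for $a\in Y_0$, be
additive maps such that
\begin{itemize}
\item[(i)] $\psi(x\cdot w)=\varphi(x)+\psi(w)$ for all $n$-cells $x$ of
  $Y(a,b)$ and $w$ of $W(b)$;
\item[(ii)] $\psi(\sce\alpha)=\psi(\tge\alpha)$ for every $(n{+}1)$-cell
  $\alpha$ of a fibre.
\end{itemize}
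Then $\psi\tau\colon\El(M)_n\to A$ is additive, and every $(n{+}1)$-cell $z$
of $\El(M)$ satisfies
\[
  \varphi(\pi z)=\psi\tau(\sce z)-\psi\tau(\tge z).
\]
\end{lemma}

\begin{proof}
We argue by induction on $n$. For $n=0$, additivity is an empty condition.
If $z=(f,\alpha)\colon(a,w)\to(b,v)$, then (ii) and (i) give
$\psi(w)=\psi(f\cdot v)=\varphi(f)+\psi(v)$, as required.

Let $n\geq1$, so that $\varphi$ and $\psi$ vanish on units. Their
restrictions to the base and fibres of $M(\xi,\eta)$ satisfy the hypotheses
for $n-1$. Indeed, additivity and (ii) are inherited, and (i) holds because
\[
  \psi(x\bullet\alpha)=\psi(x\cdot v)+\psi(\alpha)=\varphi(x)+\psi(\alpha),
\]
where the object $v$ stands for a unit $n$-cell. The induction hypothesis now
gives the formula for $\varphi(\pi z)$, and the additivity of $\psi\tau$ for
the compositions $*_i$ with $i\geq1$. For $*_0$, we get from~\eqref{eq:top}
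and (i) that
\[
  \psi\tau(z*_0z')=\psi(f\cdot\tau z')+\psi(\tau z)=\psi(\tau z')+\psi(\tau z),
\]
since the $1$-cell $f$ stands for a unit $(n{+}1)$-cell of $Y$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
Let $Y$ be cofibrant in $\opCat k$. Suppose that $Y$ has an object $e$ such
that $Y(a,e)$ is contractible for every object $a$. Then the augmentation
$\lambda(Y)\to\Z$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $M$ be the action with base $Y$ and fibres $W(a)=Y(a,e)$, where
$x\cdot w=xw$. The cells of $\El(M)$ are the cones of $Y$ with vertex $e$.
By Lemma~\ref{lem:proj}, $\pi\colon\El(M)\to Y$ is a trivial fibration of
\ook k-categories, so it has a section $\sigma$.

Fix $n\geq0$. Let $A=\lambda_{n+1}(Y)/\partial\lambda_{n+2}(Y)$, let
$\varphi\colon Y_{n+1}\to A$ be the canonical map, and let $\psi$ be its
restriction to the subsets $W(a)_n\subset Y_{n+1}$. In
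Lemma~\ref{lem:cobound}, hypothesis (i) is the additivity of $\varphi$ for
$*_0$, and (ii) holds by definition of $A$. Hence $-\psi\tau\sigma$ is
additive on $Y_n$, and the induced homomorphism $h\colon\lambda_n(Y)\to A$
satisfies
\[
  h\partial[x]=\psi\tau(\sce\sigma x)-\psi\tau(\tge\sigma x)=\varphi(x)
  \qquad\text{for all }x\in Y_{n+1}.
\]
The quotient map $\lambda_{n+1}(Y)\to A$ is therefore equal to $h\partial$,
and so vanishes on cycles. This means that $H_{n+1}(\lambda(Y))=0$. Finally,
every object has a $1$-cell to $e$, so the augmentation identifies
$H_0(\lambda(Y))$ with $\Z$.
\end{proof}

\section{Comparison theorem}\label{sec:comparison}

\subsection{From cofibrant to projective resolutions}

\begin{proposition}\label{prop:resol}
Let $C$ be a small category which is an \ook k-category, and let $X\to C$
be a resolution in $\opCat k$. Then $\lambda(X/-)\to\cZ$ is a projective
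resolution.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:slices}, the terms are projective and each $X/c$ is
cofibrant. The map $X/c\to C/c$ is a trivial fibration, being a pullback of
$X\to C$. Choose an object $e$ of $X/c$ above the terminal object $1_c$ of
$C/c$. Each $(X/c)(a,e)$ then maps by a trivial fibration to a hom of $C/c$
with target $1_c$, that is, to $\Term$. Exactness at $c$ thus follows from
Proposition~\ref{prop:acyclic}.
\end{proof}

\subsection{The comparison isomorphism}

\begin{theorem}\label{thm:comparison}
Let $C$ be a small category and $1\leq k\leq\oo$, or let $C$ be a groupoid
and $0\leq k\leq\oo$. In the derived category there is a canonical
isomorphism
\[
  \kappa^k_C\colon\Hop k(C)\to\Ho(C),
\]
natural in $C$, and $\kappa^k_C\circ\theta^{k',k}_C=\kappa^{k'}_C$ for all
$k\leq k'\leq\oo$.
\end{theorem}

\begin{proof}
Let $X\to C$ be a resolution in $\opCat k$.
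Propositions~\ref{prop:slices}(3) and~\ref{prop:resol} give an isomorphism
\[
  \kappa_X\colon\lambda(X)\cong\ilim_C\lambda(X/-)\cong\Ho(C).
\]
Consider a commutative square of \oo-functors
\[
  \begin{tikzcd}
    X_1\ar[r,"G"]\ar[d]&X_2\ar[d]\\
    C_1\ar[r,"F"']&C_2
  \end{tikzcd}
\]
whose vertical arrows are two such resolutions, \emph{possibly for different
values of $k$}. The \oo-functors $X_1/c\to X_2/Fc$ given by
$(x,u)\mapsto(Gx,Fu)$ are natural in $c$ and lie over $G$. They define a chain
map $\lambda(X_1/-)\to\lambda(X_2/-)\circ F$ which is compatible with the
augmentations and induces $\lambda(G)$ on colimits. By~\ref{par:classical},
\[
  \kappa_{X_2}\circ\lambda(G)=\Ho(F)\circ\kappa_{X_1}.
\]
In view of~\ref{par:polhom}, this identity proves all the remaining
assertions. For a fixed $k$, the case where $F$ is an identity shows that
$\kappa^k_C=\kappa_X$ does not depend on $X$, and the case of an arbitrary $F$
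is naturality. Taking for $F$ the identity and for $G$ a resolution
$r\colon X'\to X$ in $\opCat{k'}$ gives the compatibility with
$\theta^{k',k}_C$.
\end{proof}

\begin{corollary}
Under the same hypotheses, all the morphisms $\theta^{k',k}_C$ are invertible.
In particular, so is $\theta_C\colon\Hopol(C)\to\Hop k(C)$.
\end{corollary}

\begin{remark}
Proposition~\ref{prop:resol} also takes care of coefficients: for any
contravariant functor $N$ from $C$ to abelian groups, the complex
$N\otimes_C\lambda(X/-)$ computes $\mathrm{Tor}^C_*(N,\cZ)$.
\end{remark}

\appendix

\section{Basis lifting theorem}\label{sec:basis}

\subsection{A proof by the universal property}

Although we did not need it, the basis lifting
theorem~\cite[4.2.15]{GM}, due to Guetta~\cite{Gue20} for $k=\oo$, can also
be proved without syntax. The argument adapts the classical construction of
a right adjoint to pullback along a Conduch\'e fibration. The existence of
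such an adjoint for discrete Conduch\'e \oo-functors is mentioned in the
introduction of~\cite{Gue20}.

\begin{paragr}
Write $\trk nY$ for the $n$-category formed by the cells of $Y$ of dimension
$\leq n$. An \ook k-category $Y$ is freely generated by an \ook k-polygraph
with generators $Q_n\subset Y_n$ exactly when $Q_0=Y_0$ and the following
holds for each $n\geq1$. Let $Z$ be an $n$-category whose cells of dimension
$>k$ are invertible, let $g\colon\trk{n-1}Y\to\trk{n-1}Z$ be an
$(n{-}1)$-functor, and choose a cell $g(\sce y)\to g(\tge y)$ for each
$y\in Q_n$. Then $g$ has a unique extension $\trk nY\to Z$ taking the chosen
values on $Q_n$. We then call $(Q_n)$ a \emph{basis} of $Y$.

An \oo-functor $f\colon X\to Y$ is a \emph{discrete Conduch\'e fibration} if
every cell sent to a unit is a unit, and every factorization
$f(x)=y_1*_iy_2$ lifts to a unique factorization $x=x_1*_ix_2$.
\end{paragr}

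\begin{theorem}
Let $f\colon X\to Y$ be a discrete Conduch\'e fibration of
\ook k-categories. If $(Q_n)$ is a basis of $Y$, then $(f^{-1}(Q_n))$ is a
basis of $X$.
\end{theorem}

\begin{proof}
Fix $n\geq1$, an $n$-category $Z$ as above, and
$g\colon\trk{n-1}X\to\trk{n-1}Z$. We define an $n$-category $R$ with
$\trk{n-1}R=\trk{n-1}Y$. An $n$-cell of $R$ is a pair $(y,\gamma)$, where
$y\in Y_n$ and $\gamma$ assigns to each $x\in f^{-1}(y)$ a cell
$\gamma(x)\colon g(\sce x)\to g(\tge x)$ of $Z$. Its source and target are
those of $y$. The unit on $y\in Y_{n-1}$ is $(1_y,\,1_x\mapsto1_{g(x)})$, and
\[
  (y_1,\gamma_1)*_i(y_2,\gamma_2)
  =\bigl(y_1*_iy_2,\ x_1*_ix_2\mapsto\gamma_1(x_1)*_i\gamma_2(x_2)\bigr),
\]
where $f(x_1)=y_1$ and $f(x_2)=y_2$. Both formulas make sense by the
hypothesis on $f$.

To check an associativity, unit or exchange axiom at a cell $x$, factor $x$
according to one side of the axiom. The same axiom in $X$ rearranges the
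factors according to the other side, and by uniqueness these are the factors
used to evaluate that side. The two values then agree by the axiom in $Z$. If
$n>k$, then $(y,\gamma)$ has inverse
$(y^{-1},\,x\mapsto\gamma(x^{-1})^{-1})$. So $R$ is an $n$-category over
$\trk nY$ whose cells of dimension $>k$ are invertible.

By construction, the $n$-functors $G\colon\trk nX\to Z$ extending $g$
correspond bijectively to the sections of $R\to\trk nY$, through
$y\mapsto(y,G|_{f^{-1}(y)})$. Any choice of cells $(y,\gamma_y)$ for
$y\in Q_n$ extends to a unique $n$-functor $\trk nY\to R$ which is the
identity below dimension $n$. This extension is a section, by the uniqueness
clause in the definition of a basis. Such a choice is precisely the choice of
a cell $g(\sce x)\to g(\tge x)$ for each $x\in f^{-1}(Q_n)$.
\end{proof}

\begin{thebibliography}{ABG+25}

\bibitem[ABG+25]{Book}
D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer and S.~Mimram.
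\emph{Polygraphs: From Rewriting to Higher Categories}.
London Math. Soc. Lecture Note Ser. 495, Cambridge University Press, 2025.

\bibitem[AL20]{AL}
D.~Ara and M.~Lucas.
The folk model category structure on strict $\omega$-categories is monoidal.
\emph{Theory Appl. Categ.} 35 (2020), 745--808.

\bibitem[BG16]{BG}
M.~Buckley and R.~Garner.
Orientals and cubes, inductively.
\emph{Adv. Math.} 303 (2016). arXiv:1509.00618.

\bibitem[GZ67]{GZ}
P.~Gabriel and M.~Zisman.
\emph{Calculus of Fractions and Homotopy Theory}. Springer, 1967.

\bibitem[Gue20]{Gue20}
L.~Guetta.
Polygraphs and discrete Conduch\'e $\omega$-functors.
\emph{Higher Structures} 4 (2020). arXiv:1812.05332.

\bibitem[Gue21]{Gue21}
L.~Guetta.
Homology of categories via polygraphic resolutions.
\emph{J. Pure Appl. Algebra} 225 (2021). arXiv:2003.10734.

\bibitem[GMa23]{GMa}
L.~Guetta and G.~Maltsiniotis.
Homologie polygraphique des syst\`emes locaux. arXiv:2309.10466, 2023.

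\bibitem[GM\'e26]{GM}
L.~Guetta and F.~M\'etayer.
Groupoidal polygraphic homology. arXiv preprint, September 2026.

\bibitem[GuM12]{GuM}
Y.~Guiraud and P.~Malbos.
Higher-dimensional normalisation strategies for acyclicity.
\emph{Adv. Math.} 231 (2012). arXiv:1011.0558.

\bibitem[LM09]{LM}
Y.~Lafont and F.~M\'etayer.
Polygraphic resolutions and homology of monoids.
\emph{J. Pure Appl. Algebra} 213 (2009), 947--968.

\bibitem[LMW10]{LMW}
Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz.
A folk model structure on omega-cat.
\emph{Adv. Math.} 224 (2010), 1183--1231.

\bibitem[Mal05]{Mal}
G.~Maltsiniotis.
\emph{La th\'eorie de l'homotopie de Grothendieck}.
Ast\'erisque 301, 2005.

\bibitem[M\'et03]{Met}
F.~M\'etayer.
Resolutions by polygraphs.
\emph{Theory Appl. Categ.} 11 (2003), 148--184.

\bibitem[War11]{War}
M.~A. Warren.
The strict $\omega$-groupoid interpretation of type theory.
In \emph{Models, Logics, and Higher-Dimensional Categories},
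CRM Proc. Lecture Notes 53, Amer. Math. Soc., 2011.

\end{thebibliography}

\end{document}
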